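\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf A criterion for the birth of discrete Lorenz attractors\\
at the bifurcations of 3D maps with homoclinic tangencies.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Discrete Lorenz attractors are known to be born from several kinds of homoclinic
tangencies to a saddle with Jacobian $\pm1$. We prove that a homoclinic tangency of a
three-dimensional diffeomorphism produces such attractors under $C^r$-small perturbations if and
only if the Jacobian at the saddle is at most $1$ in absolute value, the product of the two largest
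multipliers is at least $1$ in absolute value, and the homoclinic loop has no dominated splitting.
In particular, they are born at codimension-one tangencies of volume-contracting maps, where the
effective dimension is only two.

\section*{Introduction}

In this paper we find all homoclinic tangencies of three-dimensional diffeomorphisms near which
discrete Lorenz attractors can be born. These are the attractors of maps close to a time shift of a
flow with a Lorenz attractor \cite{TS08}. They are pseudohyperbolic \cite{TS98,TS08}, so every orbit
in them has a positive Lyapunov exponent, and this remains true for all close maps. For this reason
they are counted, together with hyperbolic attractors, among the genuine strange attractors.

Their birth from a homoclinic tangency was established for a saddle-focus by Gonchenko, Meiss and
Ovsyannikov \cite{GMO06}, and for a non-simple tangency to a saddle by Gonchenko, Ovsyannikov and
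Tatjer \cite{GOT14}. Resonant saddles were treated in \cite{GO17,O21,O23}. In all these papers the
first return map is rescaled to the three-dimensional H\'enon map
\begin{equation}\label{henon}
\bar x=y,\quad \bar y=z,\quad \bar z=M_1+Bx+M_2y-z^2,
\end{equation}
and the attractor is found near a point with three multipliers on the unit circle, see
\cite{GOST05,OT17,CTZ18}. For saddles with a two-dimensional unstable manifold one gets the inverse
of (\ref{henon}). The existence of genuine attractors in this case was left open in \cite{GOT14} and
was studied numerically in \cite{O21}.

All these results require the Jacobian $J$ at the saddle to equal $\pm1$, so the bifurcations have
codimension at least two. If $|J|<1$, the Jacobians of the return maps tend to zero, the effective
dimension of the problem \cite{T96} is at most two, and no periodic orbit near the loop has three
multipliers on the unit circle. Bifurcations in this case were studied in \cite{Tat01,GGT07,GST08},
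and Lorenz attractors have been considered impossible here, see \cite[Introduction]{GOT14} and
\cite[Section II]{O21}. We show that they do appear.

Let $M$ be a closed three-dimensional manifold and let $f_0\in{\rm Diff}^r(M)$, $2\le r\le\infty$.
Suppose that $f_0$ has a saddle periodic orbit $O$ with multipliers $|\nu_1|\ge|\nu_2|\ge|\nu_3|$,
and that $W^u(O)$ and $W^s(O)$ are tangent along a homoclinic orbit $\Gamma_0$. The order of the
tangency is arbitrary, $\dim W^u(O)$ may be $1$ or $2$, and $f_0$ need not preserve orientation.
Consider the following conditions:

A) $|\nu_1\nu_2\nu_3|\le1$;

B) $|\nu_1\nu_2|\ge1$;

C) either two multipliers have the same absolute value (for example, $O$ is a saddle-focus), or the
tangency is non-simple (Definition~\ref{df:simple}).

Condition C says that the loop $O\cup\Gamma_0$ has no dominated splitting.

\medskip
{\bf Main Theorem.} {\em
{\rm 1)} Let A--C hold. Then, for every neighbourhood $U$ of $O\cup\Gamma_0$, the map $f_0$ is a
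$C^r$-limit of diffeomorphisms with a discrete Lorenz attractor in $U$. Moreover, $f_0$ lies in the
closure of an open subset of ${\rm Diff}^r(M)$ in which a generic map has infinitely many discrete
Lorenz attractors and infinitely many hyperbolic Plykin attractors.

{\rm 2)} Let one of A--C fail. Then there is a neighbourhood $U$ of $O\cup\Gamma_0$ in which no map
$C^1$-close to $f_0$ has a discrete Lorenz attractor. Unless $|\nu_1\nu_2|=1$, these maps have no
pseudohyperbolic attractor of any kind in $U$.}
\medskip

When $O$ is a saddle-focus, the inequalities in A and B are strict and the tangency is quadratic,
the maps $f_0$ form a surface of codimension one. We therefore obtain the following.

\medskip
{\bf Corollary.} {\em In a generic one-parameter family crossing this surface transversely, the
moment of tangency is a limit of parameter intervals with discrete Lorenz attractors.}
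\medskip

Here and above, ``generic'' means belonging to a residual set. Our perturbations use smooth cut-off
functions, so we make no claim about a prescribed analytic family, such as (\ref{henon}) or its
inverse.

The proof of item 1 has two parts. First we show that the return maps along long multi-round orbits
can be made to have the form $\diag(1,1,b)\circ\Phi$, where $b>0$ is very small and $\Phi$ is close
to any given composition of shears. Next we choose $\Phi$ so that the return map has a surface of
fixed points with three holes, each crossed by a segment of fixed points. Near this set the map
becomes, after a small perturbation, the time-one map of a flow. The flow rotates the directions
normal to the segments, and this lets us create a homoclinic butterfly by adding a slow drift. The
final return map is exactly the time-one map of a flow with a geometric Lorenz attractor. No
numerical result is used.

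Secondary tangencies and rescaled multi-round maps are tools of Gonchenko, Shilnikov and Turaev
\cite{GTS01,T03,T15}. Mints and Turaev \cite{MT26} have recently obtained tangencies of all orders in
any dimension, and arbitrary two-dimensional dynamics near a bi-focus, which needs dimension at
least four. The last step of our construction is the inclination-flip criterion of Shilnikov
\cite{Sh81} and Rychlik \cite{R90}.

Section~\ref{sec:def} gives the definitions. In Section~\ref{sec:ret} we state a reduction
(Lemma~\ref{lm:red}) and the Rescaling Lemma~\ref{lm:resc}, and deduce item 1 from them. These
lemmas are proved in Sections~\ref{sec:red} and~\ref{sec:resc}, and item 2 in
Section~\ref{sec:nec}.

\section{Main definitions and elementary perturbations}\label{sec:def}

By an {\em attractor} we mean a non-empty set ${\cal A}=\bigcap_{n\ge0}f^n(D)$, where $D$ is an open
absorbing domain: $f(\overline D)\subset D$. It is {\em pseudohyperbolic} if it has a dominated
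splitting $E^{ss}\oplus E^{uc}$ such that vectors in $E^{ss}$ are exponentially contracted and
volumes in $E^{uc}$ are exponentially expanded. Non-trivial hyperbolic attractors are included.

We use the geometric model of Afraimovich, Bykov and Shilnikov \cite{ABS}. A flow has a
{\em geometric Lorenz attractor} if it has a saddle equilibrium with eigenvalues proportional to
$1,-\vartheta,-\vartheta'$, where $0<\vartheta<1<\vartheta'$, and a rectangular cross-section with
coordinates $(Y,w)$ with the following properties. The line $Y=0$ lies in the local stable manifold
of the saddle. The two halves of the rectangle return strictly inside it, following the two unstable
separatrices. The return map $(\bar Y,\bar w)=(h,g)$ satisfies
\begin{equation}\label{abs}
\begin{array}{c}
\|g_w\|<1,\quad\|h_Y^{-1}\|<1,\quad
\|h_Y^{-1}g_Y\|\,\|h_w\|<(1-\|g_w\|)(1-\|h_Y^{-1}\|),\\[4pt]
1-\|h_Y^{-1}\|\,\|g_w\|>2\sqrt{\|h_Y^{-1}\|\,\|h_w\|\,\|h_Y^{-1}g_Y\|}.
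\end{array}
\end{equation}
The time-one map of such a flow, and every map in some $C^1$-neighbourhood of it, has a
pseudohyperbolic attractor with $\dim E^{uc}=2$, see \cite{TS08}.

\begin{df}\label{df:lor}
{\rm A diffeomorphism has a {\em discrete Lorenz attractor} if one of its iterates, restricted to
some domain, is smoothly conjugate to a map from such a neighbourhood. The attractor lies in $U$ if
all its images do. Its {\em period} is the number of its distinct images.}
\end{df}

The neighbourhoods in this definition can be taken as small as we wish, since we shall realize the
time-one map itself.

Suppose that $|\nu_1|>1>|\nu_2|>|\nu_3|$. The extended unstable manifolds of $O$ have a common field
$E^{ue}$ of tangent planes along $W^u(O)$. The strong stable foliation gives a field $E^{ss}$ of
lines along $W^s(O)$. Both fields are invariant and depend continuously on the map.

\begin{df}\label{df:simple}
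{\rm A homoclinic orbit is {\em simple} if $E^{ue}$ and $E^{ss}$ are transverse at its points, and
{\em non-simple} otherwise, cf.\ \cite{Tat01,GOT14}. If $|\nu_1|>|\nu_2|>1>|\nu_3|$, we apply this
definition to the inverse map.}
\end{df}

In the proof of item 1 we work with $C^\infty$ maps and make perturbations that are small in $C^r$
for a fixed finite $r$. As $r$ is arbitrary, this also covers $r=\infty$. We speak of saddles as
fixed points; for a periodic orbit, the local map is the map over one period.

By Sternberg's theorem \cite{St}, after a small change of the multipliers the local map is a linear
map $A$ in some chart $U_0$. For a homoclinic orbit $\Gamma$ take points $M^-\in W^u_{loc}$ and
$M^+=f^{n}(M^-)\in W^s_{loc}$ on it. The {\em global map} of $\Gamma$ and its matrix are
$$T(\xi)=f^{n}(M^-+\xi)-M^+,\qquad B=DT(0).$$
Given finitely many distinct homoclinic orbits, small perturbations of $f$ allow us to do the
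following.

(P1) Replace their global maps, independently, by any maps that are $C^r$-close to them on a fixed
small ball. For this we perturb $f$ near one point of each orbit outside $\overline U_0$. In
particular, the germ of $T$ can be replaced by any germ with the same $r$-jet.

(P2) Change the multipliers, keeping the local map linear and the global maps the same. For this we
change $A$ and restore the global maps by (P1).

(P3) Join two orbits into one with the global map $T_2\circ A^k\circ T_1$, for any large $k$. Indeed,
$A^k$ takes $M_1^++A^{-k}M_2^-$ to $M_2^-+A^kM_1^+$, so it is enough to compose the global maps with
small translations. In the same way we can close a chain of orbits into a periodic orbit, or join
heteroclinic orbits.

Let $A$ be diagonal, with entries in strictly decreasing order of absolute value. Put
$$\Delta_1(B)=B_{11},\qquad\Delta_2(B)=B_{11}B_{22}-B_{12}B_{21}.$$
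If $\dim W^u=1$, the orbit is a tangency when $\Delta_1=0$ and is non-simple when $\Delta_2=0$. If
$\dim W^u=2$, the two minors exchange roles. When both vanish, either one can be made non-zero by a
small change of $B$ that keeps the other equal to zero.

\section{The first return maps and their Lorenz attractors}\label{sec:ret}

We say that a $C^\infty$ diffeomorphism has {\em property H} if it has a saddle periodic orbit $P$
such that

H1) the logarithms of the absolute values of its multipliers satisfy
$$\alpha_1>\alpha_2>\alpha_3,\qquad\alpha_1+\alpha_2>0>\alpha_1+\alpha_2+\alpha_3;$$

H2) $P$ has a homoclinic tangency;

H3) $P$ is homoclinically related to a saddle $S$ with non-real multipliers, that is, there are
transverse heteroclinic orbits in both directions.

\begin{lm}\label{lm:red}
If $f_0$ satisfies A--C, then it is a $C^r$-limit of maps with property H for which all the orbits
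mentioned in H1--H3 lie in $U$.
\end{lm}

A {\em shear} is a map of $\R^3$ that adds to one coordinate a $C^\infty$ function of the other two.

\begin{lm}\label{lm:resc} {\em(}\textsc{Rescaling Lemma}{\em)}.
Let $f$ have property H in $U$, let $\Phi$ be a finite composition of shears, and let
${\cal B}\subset\R^3$ be a closed ball centred at $0$. Every $C^r$-neighbourhood of $f$ contains a
sequence of $C^\infty$ diffeomorphisms $f_j$ such that, in suitable local coordinates
$(X_1,X_2,X_3)$,
\begin{equation}\label{ret}
f_j^{N_j}\big|_{\cal B}=\diag(1,1,b_j)\circ\Phi_j .
\end{equation}
Here $N_j\to\infty$, $b_j\to+0$, $\Phi_j\to\Phi$ in $C^\infty$, and $\Phi_j=\Phi$ on
${\cal B}\cap\{X_3=0\}$. The sets $f_j^i({\cal B})$, $0\le i<N_j$, are disjoint and lie in $U$.
\end{lm}

Since these sets are disjoint, any sufficiently $C^r$-small change of the map (\ref{ret}) inside
${\cal B}$ is realized by a small change of $f_j$. We now deduce item 1 of the Main Theorem.

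\subsection{A return map with many fixed points.}

Write $(u,v,x)$ for $(X_1,X_2,X_3)$. Take a smooth function $0\le\chi\le1$ with support in $(-1,1)$
and $\chi(0)=1$, and put
$$p(u,v)=-\sum_{i=-1}^{1}\chi(u+3)\,\chi(v-3i)\,(v-3i),$$
$$\Phi(u,v,x)=\bigl(u,\;v+x+p(u,v),\;x+p(u,v)\bigr).$$
This is a composition of two shears. Let $F$ be the map (\ref{ret}) for a large ball ${\cal B}$ and
a large $j$, fixed from now on, and write $b=b_j$. Then $F(u,v,0)=(u,v+p,bp)$.

The support of $p$ lies in the three squares $(-4,-2)\times(3i-1,3i+1)$ of the plane $x=0$, which we
call the {\em holes}. The function $p$ vanishes on their middle lines $v=3i$, which we call the
{\em bridges}. Let $Z$ be the rectangle $[-8,3]\times[-5,5]$ with the holes removed and the bridges
put back. It is a compact set of fixed points of $F$.

At a point of $Z$ the derivative $DF$ fixes $\partial_u$. On the quotient by this direction it acts
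by the matrix
$$\left(\begin{array}{cc}a&1+o(1)\\ b(a-1)&b(1+o(1))\end{array}\right),\qquad a=1+p_v\in[0,1],$$
where $o(1)$ is uniformly small for large $j$. The trace is positive and the determinant is
$b(1+o(1))$. So the eigenvalues are either positive, or non-real and inside the unit circle. They are
non-real at the midpoints of the bridges, where $a=0$. Outside the support of $p$ the eigenvalues of
$DF$ are $1$, $1$ and $b(1+o(1))$. In particular, the principal logarithm $K=\log DF$ is defined on
$Z$.

The next lemma is a version, along a set of fixed points, of the formal embedding of a map into a
flow \cite{Tak}.

\begin{lm}\label{lm:flow}
Near $Z$ there is a $C^\infty$ vector field $V$, with $V=0$ and $DV=K$ on $Z$, whose time-one map
$\exp V$ has the same $r$-jet as $F$ at every point of $Z$.
\end{lm}

{\em Proof.} First consider one manifold of fixed points: either a line $\{v=3i,\,x=0\}$, or the
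part of the plane $x=0$ outside the support of $p$. Let $s$ denote the coordinates along it and $w$
the remaining ones, so that it is $\{w=0\}$. The matrix $K(s)$ vanishes on its tangent space and
induces a matrix $K_w(s)$ on the quotient. The field $V=K(s)(0,w)$ gives $F-\exp V=O(|w|^2)$.

Suppose that $F-\exp V=O(|w|^d)$, $d\ge2$. Add to $V$ a field $W(s,w)$ that is a homogeneous
polynomial of degree $d$ in $w$. Modulo $O(|w|^{d+1})$, this adds to $\exp V$ the term
$$\int_0^1e^{(1-t)K(s)}\,W\bigl(s,e^{tK_w(s)}w\bigr)\,dt .$$
For each $s$ this is a linear operator in $W$. Its eigenvalues are $e^\kappa\int_0^1e^{t\theta}dt$,
where $\kappa$ is an eigenvalue of $K$ and $\theta+\kappa$ is a sum of $d$ eigenvalues of $K_w$. Such
a number can vanish only if $\theta$ is purely imaginary and non-zero. If the spectrum of $K$ is
real, so is $\theta$. Otherwise the spectrum is $0,-\rho\pm i\omega$ with $\rho>0$, and
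${\rm Re}\,\theta\le-(d-1)\rho<0$. Hence the operator is invertible, and a unique $W$, smooth in $s$,
removes the error of degree $d$. We continue up to $d=r$.

Where a line meets the planar part, the spectrum is real. The same calculation, applied to all Taylor
terms at such a point, shows that the $r$-jet of $V$ is determined by $K$ and the $r$-jet of $F$. So
the fields constructed for the lines and for the planar part have equal $r$-jets there, and a
partition of unity glues them. \proofend

The derivatives of $F-\exp V$ of order $d\le r$ are $O({\rm dist}(\cdot,Z)^{r+1-d})$. Cutting this
difference off close to $Z$, we change $F$ arbitrarily little in $C^r$ and get $F=\exp V$ on a
neighbourhood of $Z$. It remains to find vector fields arbitrarily $C^r$-close to $V$ with a
geometric Lorenz attractor arbitrarily close to $Z$. Their time-one maps are then realized near $Z$
by small perturbations of $F$.

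\subsection{Construction of a homoclinic butterfly.}

We add to $V$ small planar vector fields, extended to $\R^3$ independently of $x$ and with zero
$x$-component. The plane $x=0$ remains invariant outside the holes. A bridge remains invariant if the
added field is tangent to it.

\begin{lm}\label{lm:twist}
Let a planar field $G$ be non-zero and tangent along a bridge, and let $\eps>0$ be small. Take two
cross-sections to the bridge, on opposite sides of its midpoint, and a tangent line in each. After an
$O(\eps)$ change of the field $V+\eps G$ near the midpoint, the bridge is still an orbit segment, and
the linearized transition along it takes the first line to the second.
\end{lm}

{\em Proof.} Take a bump function $0\le\chi_0\le1$ equal to $1$ near the midpoint, with so small a
support that $K_w$ has non-real eigenvalues on the corresponding part of the bridge. Consider the
fields $V+\eps(1-\tau\chi_0)G$, $0\le\tau<1$. The normal variational equation is
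$\dot w=(K_w+O(\eps))w$. On the support of $\chi_0$ the direction of $w$ turns in a fixed sense, with
angular speed bounded away from zero. The time spent there tends to infinity as $\tau\to1$, and the
rest of the transition does not depend on $\tau$. So the image of the first line runs through all
directions. \proofend

{\em Step 1: the central bridge.} Put $G_0=-\vartheta u\,\partial_u+v\,\partial_v$, with $\vartheta$
close to $0.9$. Let $0\le\zeta(u,v)\le1$ be a smooth function equal to $1$ on $[-5,1]\times[-1,1]$ and
supported inside $R=[-5.5,1.5]\times[-1.5,1.5]$. The origin $Q$ is a saddle of $V+\eps\zeta G_0$ with
eigenvalues $\eps(1,-\vartheta,-\vartheta')$, where $\vartheta'=-\eps^{-1}\log\det DF(Q)$. We take
$\eps$ small, so that $\vartheta'>2$, and make $1,\vartheta,\vartheta'$ rationally independent.

The segment $-5\le u<0$ of the $u$-axis contains the central bridge and enters $Q$ along the leading
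stable direction. Let $\ell$ be the line $\{u=-5,\,x=0\}$. By Lemma~\ref{lm:twist} we can make the
image of $\ell$ tangent to the trace of $W^s(Q)$ on a cross-section to the bridge beyond its midpoint.
Choose a point on each of these two curves, on the same side of the tangency point and at the same
small distance from it. The rotation about the tangency point that takes the first point to the
second is arbitrarily close to the identity. We insert it into the flow by a small perturbation inside
the hole.

Now two distinct close points of $\ell$ belong to $W^s(Q)$. Their orbits stay close to the $u$-axis
and enter $Q$ along the leading direction from the same side.

{\em Step 2: closing the loops.} The backward $G_0$-orbits of these two points leave $R$ through its
left side. The unstable separatrices of $G_0$ leave $R$ through the top and the bottom. Join the
upper separatrix to the upper of the two orbits, and the lower separatrix to the lower one, by
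disjoint smooth arcs in $Z\setminus R$ that run from right to left along the bridges $v=3$ and
$v=-3$, respectively. Extend $G_0|_R$ to a planar field $G$ for which these arcs are orbit segments.
Add $\delta(1-\zeta)G$ to the field of Step 1, with $\delta>0$ arbitrarily small. Nothing changes
where $\zeta=1$, and both unstable separatrices of $Q$ become homoclinic.

{\em Step 3: the side bridges.} By Sternberg's theorem, up to a constant change of time the flow near
$Q$ is $\dot y=y$, $\dot z=-\vartheta z$, $\dot w=-\vartheta'w$. We scale the coordinates so that the
unit cube lies in a small neighbourhood of $Q$ and the separatrices return to $z=1$ at points with
$y=0$, $w=w_\pm$, $|w_\pm|<1/2$. The transitions from $y=\pm1$ to $z=1$ have the form
\begin{equation}\label{glob}
\bar y=a_\pm z+O(|w|+z^2),\qquad\bar w=w_\pm+O(|z|+|w|).
\end{equation}
Each separatrix crosses its own side bridge once. We apply Lemma~\ref{lm:twist} there so that the
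direction $\partial_z$ is taken to the tangent of $W^s(Q)$. This gives $a_+=a_-=0$.

\subsection{Proof of item 1 of the Main Theorem and of the Corollary.}

For small $\eta>0$ we add $\pm(-\eta+1.9\,\eta^{1-\vartheta}z)$ to $\bar y$ in (\ref{glob}), by a
small perturbation in a flow box on each separatrix. The local passage takes a point $(y,w)$ of the
section $z=1$ to $(z,w)=(|y|^\vartheta,w|y|^{\vartheta'})$. With $y=\eta Y$, the return map is
$$
\begin{array}{l}
\bar Y=h={\rm sign}(Y)\,(-1+1.9|Y|^\vartheta)+O(\eta^{2\vartheta-1}|Y|^{2\vartheta}),\\[3pt]
\bar w=g=w_\pm+O(\eta^\vartheta|Y|^\vartheta).
\end{array}
$$
The same bounds hold for the derivatives $\partial_w$ and $Y\partial_Y$ of the remainders. For small
$\eta$ the rectangle $|Y|\le1.05$, $|w|\le1$ is mapped strictly inside itself, and $h_Y>1.6$ on it.
The norms of $g_w$, $h_w$ and $h_Y^{-1}g_Y$ tend to zero with $\eta$. Thus (\ref{abs}) holds, and the
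flow has a geometric Lorenz attractor near $Z$. We have shown that every map with property H in $U$ is
a $C^r$-limit of maps with discrete Lorenz attractors in $U$ of arbitrarily large periods.

The same is true for Plykin attractors. Take a compactly supported diffeomorphism $\phi$ of the
plane, isotopic to the identity with compact support, that has such an attractor \cite{Pl}. It is a
composition of maps close to the identity, hence of diffeomorphisms that change only one coordinate.
A diffeomorphism $(u,v)\mapsto(u,v')$ is induced on the plane $x=0$ by four shears:
$$(u,v,0)\mapsto(u,v,v')\mapsto(u,0,v')\mapsto(u,v',v')\mapsto(u,v',0).$$
So Lemma~\ref{lm:resc} gives a return map that equals $\phi$ on a large disc in this plane and
contracts strongly towards the disc.

We now use the multidimensional Newhouse theorem \cite{GTS93} (see also \cite{PV,Rom} and
\cite[Section 1.1]{MT26}). It says that, arbitrarily $C^r$-close to a map with a homoclinic tangency
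to a saddle $P$, there is an open set ${\cal N}$ in which maps with a homoclinic tangency to the
continuation of $P$ are dense. We apply it to the maps given by Lemma~\ref{lm:red}. Conditions H1 and
H3 are open, so maps with property H are dense in ${\cal N}$. Hence, for each $m$, the maps having a
discrete Lorenz attractor and a Plykin attractor of periods greater than $m$ form an open and dense
subset of ${\cal N}$. We intersect over $m$ and take the union of a sequence of sets ${\cal N}$
tending to $f_0$. This proves item 1.

For the Corollary, consider the families that have a discrete Lorenz attractor of period greater
than $m$ at a parameter within $1/m$ of the moment of tangency. This set of families is open. It is
also dense. Indeed, if $f_0$ is the map with the tangency and $f$ is a close map with such an
attractor, we can compose the whole family with $f\circ f_0^{-1}$. \proofend

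\section{Proof of Lemma~\ref{lm:red}.}\label{sec:red}

Equality cannot hold in both A and B, since $|\nu_3|<1$. Multiplying the derivative at $O$ by a
scalar close to $1$, we make both inequalities strict. We also make the map $C^\infty$ and linear
near $O$. After these changes we restore the tangency, and its non-simplicity when needed, by a small
local perturbation. All tangencies can be assumed quadratic by (P1).

Below, $P$ is either $O$ or a saddle whose exponents $\alpha_i$ are almost proportional to those of
$O$, so the inequalities in H1 will hold. No other use is made of A and B. We may therefore pass to
the inverse map if necessary and assume that $\dim W^u(O)=1$. Write $\xi=(y,x)\in\R\times\R^2$ and
$A=\diag(\gamma,A_s)$, and let $\lambda$ be the spectral radius of $A_s$. A double real multiplier
can be perturbed to a non-real pair, so condition C leaves three cases:

Case I. $A_s=\lambda R_\varphi$, where $R_\varphi$ is a rotation and $\varphi/\pi$ is irrational.

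Case II. $A_s=\diag(\lambda,-\lambda)$.

Case III. The absolute values of the multipliers are distinct, and $\Delta_1=\Delta_2=0$ for
$\Gamma_0$.

All the orbits constructed below follow $O\cup\Gamma_0$, so they lie in $U$.

\subsection{A tangency together with a transverse orbit.}\label{ss:two}

Change the linear part of the global map of $\Gamma_0$ along a path $B_t$, $0\le t\le t_0$, with
$B_0=B$ and $(B_t)_{11}=t$. The orbit $\Gamma_0$ is transverse for $t>0$. In Case III we may assume
that exactly one of $B_{12},B_{21}$ vanishes, and we vary this entry to keep $\Delta_2(B_t)=0$.

A two-round homoclinic orbit starts at $M^-+(s,0)$, makes $k$ iterations near $O$, and comes back near
$M^-$ with the $y$-displacement $s'$. Its equations are
$$ts+ds^2+O(s^3)=O(|\gamma|^{-k}),\qquad ts'+ds'^2+O(s'^3)=O(\lambda^k),$$
where $d\ne0$. Fix a small $\delta$, then $t_0\ll\delta$, and then a large $k$. There are no solutions
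on the boundary of the square $|s|,|s'|\le\delta$. For $t=t_0$ there is a solution inside it, since
$\Gamma_0$ is transverse. Let $t_*$ be the least $t\in[0,t_0]$ for which a solution exists.

If $t_*>0$, this solution is a tangency, since a transverse one would persist for smaller $t$. If
$t_*=0$, we have a second homoclinic orbit besides the tangency $\Gamma_0$, and we make it transverse
by (P1). In both cases we get a quadratic tangency $\Gamma$ and a transverse orbit $\Gamma'$. In Case
III one of the two is non-simple.

\subsection{Many tangencies.}\label{ss:dup}

Let $A$ be diagonal. We show that, in the presence of $\Gamma'$, the tangency $\Gamma$ can be replaced
by two tangencies. The argument is a variant of that in \cite{GTS01}.

Let $(q,0)\in W^u_{loc}$ and $(0,x')\in W^s_{loc}$ be points of $\Gamma'$. Near $M^-$ the manifold
$W^u$ contains curves ${\cal C}_i$ given by $x=A_s^ix'+o(\lambda^i)$. Near $M^+$ the manifold $W^s$
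contains surfaces ${\cal D}_j$ given by $y=\gamma^{-j}(q+o(1))$. They converge in $C^2$ to
${\cal C}_\infty=W^u_{loc}$ and ${\cal D}_\infty=W^s_{loc}$. We take $i,j$ even or infinite.

Add a constant $\mu$ to the first component $c\cdot x+dy^2+\dots$ of the global map of $\Gamma$. The
height of the image of ${\cal C}_i$ over ${\cal D}_j$ has a unique critical point, with the value
\begin{equation}\label{crit}
h_{ij}=\mu+c\cdot A_s^ix'-q\gamma^{-j}+o(\lambda^i+\gamma^{-j}).
\end{equation}
The difference $h_{ij}-\mu$ does not depend on $\mu$, and $h_{ij}=0$ means a tangency.

By (P1) we may assume that $c\cdot A_s^ix'=(\kappa+o(1))\lambda^i$ with $\kappa\neq0$. Using (P2), let
$\gamma$ run over a short interval. Choose large $i,j$ such that $\lambda^i\gamma^j$ is very small at
one end of the interval and very large at the other. If $\kappa q>0$, put $\mu=0$. Then $h_{ij}$
changes sign, so $h_{ij}=h_{\infty\infty}=0$ for some $\gamma$. If $\kappa q<0$, then
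$h_{i\infty}-h_{\infty j}$ changes sign. At its zero a small $\mu$ gives
$h_{i\infty}=h_{\infty j}=0$.

This procedure keeps $A_s$ and the global maps of any finite set of other homoclinic orbits.
Repeating it, we get any number of tangencies.

\subsection{Case I.}

Let $B$ be the matrix of $\Gamma'$, and let $B_s$ be the $2\times2$ matrix with the entries
$B_{il}-B_{i1}B_{1l}/B_{11}$, $i,l\in\{2,3\}$. We may assume that its singular values $s_1,s_2$ are
distinct. Choose a rotation $R_*$ for which $R_*B_s$ is symmetric, and let $k\to\infty$ so that
$R_{k\varphi}\to R_*$. By (P3) we close $\Gamma'$ into a periodic orbit $P$ with the derivative
$A^kB$. The elementary symmetric functions of its multipliers are
$$\gamma^k(B_{11}+o(1)),\qquad(\gamma\lambda)^kB_{11}({\rm tr}\,R_*B_s+o(1)),\qquad
(\gamma\lambda^2)^kB_{11}\det B_s.$$
So their absolute values are asymptotic to $|\gamma^kB_{11}|$, $\lambda^ks_1$ and $\lambda^ks_2$, and
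H1 holds.

The orbit $P$ lies in the horseshoe near $O\cup\Gamma'$, which gives H3 with $S=O$. By the inclination
lemma, $W^u(P)$ and $W^s(P)$ accumulate on $W^u_{loc}(O)$ and $W^s_{loc}(O)$. A small splitting of
$\Gamma$ then gives H2.

\subsection{Cases II and III.}

We first obtain a saddle $O$ with multipliers of distinct absolute values that has both a tangency and
a non-simple transverse orbit.

In Case II take three tangencies from Section~\ref{ss:dup}. Let two of them have matrices $B,B'$ that
are generic subject to $B_{11}=B'_{11}=0$. Replace $A_s$ by
$\diag(\lambda e^{\tau/k},-\lambda e^{-\tau/k})$ and join these two orbits. For $l=2,3$, the principal
minor of $B'A^kB$ with the indices $1,l$ equals
$$(\gamma\lambda)^k\Bigl[B_{1l}B'_{l1}\bigl(B'_{12}B_{21}e^\tau+(-1)^kB'_{13}B_{31}e^{-\tau}\bigr)
+o(1)\Bigr].$$
For one parity of $k$ the leading term changes sign at some $\tau_0\ne0$. Let $l$ be the index of the
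larger stable multiplier for $\tau=\tau_0$. For large $k$ this minor vanishes at some $\tau$ near
$\tau_0$, so the joined orbit is non-simple. We make it transverse by (P1), keeping it non-simple.
The third tangency is unchanged.

In Case III there is nothing to do if $\Gamma'$ is non-simple. Otherwise its matrix $B'$ has
$\Delta_2(B')\ne0$, and $\Gamma$ is non-simple. Vary the matrix of $\Gamma$ so that $\Delta_1=0$ and
$\Delta_2=\eps\in[-\eps_0,\eps_0]$. The numbers $h_{\infty\infty}$ and $h_{\infty j}$ in (\ref{crit})
differ by $\gamma^{-j}(q+o(1))\ne0$. So, for large $j$, there is a small continuous $\mu(\eps)$ for
which one of them vanishes and the other has the sign opposite to that of $d$. The first gives a
tangency. The second gives a transverse orbit that depends continuously on $\eps$. By the
Cauchy--Binet formula, its minor $\Delta_2$ is either $\eps+o(1)$ or
$(\gamma\lambda)^j(\Delta_2(B')\eps+o(1))$ as $j\to\infty$. Hence it vanishes for some $\eps$.

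Thus H1 and H2 hold for $P=O$. To get H3, let $\Gamma'$ now denote the non-simple transverse orbit and
$B'$ its matrix. Take a three-round transverse homoclinic orbit $\Gamma''$ near $\Gamma'$, with long
even passage times. For its matrix $B''$, the number $\det B''/B''_{11}$ has the sign of
$(\det B'/B'_{11})^3$. By (P1) we may assume that $\Delta_2(B'')\ne0$. Replace $B'$ by a close matrix
$B'_\eps$ with $\Delta_2(B'_\eps)=\eps$, and close $\Gamma',\Gamma''$ into a periodic orbit $S$ with
the derivative $A^kB''A^kB'_\eps$, where $k$ is large and even. Its characteristic polynomial
$z^3-c_1z^2+c_2z-c_3$ has
$$c_1=\gamma^{2k}\bigl(B''_{11}(B'_\eps)_{11}+o(1)\bigr),\qquad
c_2=(\gamma\lambda)^{2k}\bigl(\Delta_2(B'')\eps+o(1)\bigr),\qquad c_1c_3>0.$$
Choose $\eps$ with $c_2=0$. The discriminant $-4c_1^3c_3-27c_3^2$ is then negative, so $S$ has
non-real multipliers. It lies in the horseshoe near $O\cup\Gamma'\cup\Gamma''$, which gives H3.
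\proofend

\section{Proof of Lemma~\ref{lm:resc}.}\label{sec:resc}

We make the local maps at $P$ and $S$ linear, with an irrational rotation at $S$, and keep the
tangency. Let $A$ be the diagonal local map at $P$.

\subsection{Types of homoclinic orbits and chains.}

By the Bruhat decomposition, the matrix of a homoclinic orbit of $P$ can be written as $B=n^-mn^+$.
Here $n^-$ and $n^+$ are lower and upper triangular with unit diagonal, and $m$ is monomial: it takes
each basis vector $e_l$ to a multiple of $e_{\pi(l)}$ for a permutation $\pi$. We call $\pi$ the
{\em type} of the orbit and write
$$T=n^-\circ m\circ g\circ n^+,\qquad g(\xi)=\xi+O(|\xi|^2).$$
We call the orbit {\em flat} if, for some such decomposition, $g$ preserves each of the three
coordinate planes near $0$.

The triangular factors can be eliminated when orbits are joined. Take distinct orbits
$\Gamma_1,\dots,\Gamma_n$, large integers $k_i$, and maps $g_i'$ that are $C^r$-close to $g_i$. Put
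$$C_{i+1}=A^{k_i}(n_i^-)^{-1}A^{-k_i}\,n_{i+1}^+,\qquad
C_i'=A^{-k_i}(n_{i+1}^+)^{-1}A^{k_i}\,n_i^-.$$
Since $\alpha_1>\alpha_2>\alpha_3$, we have $C_{i+1}\to n_{i+1}^+$ and $C_i'\to n_i^-$ as
$k_i\to\infty$. Also, $C_{i+1}A^{k_i}C_i'=A^{k_i}$. Replace $T_i$ by $C_i'\,m_i\,g_i'\,C_i$ and join
the orbits by (P3). In the coordinates $\eta_i=C_i\xi$, the passage from one global map to the next
is exactly
\begin{equation}\label{chain}
\eta_{i+1}=A^{k_i}m_i\,g_i'(\eta_i).
\end{equation}
This holds whenever $\eta_i$ and $\eta_{i+1}$ are small, because each coordinate changes monotonically
in absolute value during the passage through $U_0$.

In a {\em closed} chain the indices are taken modulo $n$. In an {\em open} chain we put $C_1=n_1^+$
and $C_n'=n_n^-$. If all $g'_i(0)=0$, an open chain is a new homoclinic orbit. If $g_i'=g_i$, its type
is the product of the types, and it is flat when all $\Gamma_i$ are flat.

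\begin{lm}\label{lm:types}
An arbitrarily small perturbation gives $P$ any prescribed number of homoclinic orbits of each type.
\end{lm}

{\em Proof.} It is enough to obtain the generators $(12)$ and $(23)$. They correspond to
$\Delta_1=0\ne\Delta_2$ and to $\Delta_1\ne0=\Delta_2$. Passing to the inverse map exchanges them, so
we may assume that $\dim W^u(P)=1$. By H3 the saddle $P$ has transverse homoclinic orbits. So
Section~\ref{ss:dup} gives any number of tangencies, and we perturb them to have type $(12)$.

By H3 there are also infinitely many transverse heteroclinic orbits from $P$ to $S$ and from $S$ to
$P$. Take one of each, with matrices $B$ and $B'$, and let $A_S$ be the local map at $S$. The plane
$B\langle e_1,e_2\rangle$ is transverse to the stable plane of $S$. Since the rotation is irrational,
its images under $A_S^k$ accumulate on every plane that contains the unstable axis of $S$. One such
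plane contains $(B')^{-1}e_3$. So, for a suitable large $k$ and after a small change of $B'$, we have
$e_3\in B'A_S^kB\langle e_1,e_2\rangle$. The joined orbit has $\Delta_2=0$, and we perturb it to have
type $(23)$. This is done independently for as many pairs of orbits as we need. \proofend

\subsection{Preparation of a chain for rescaling.}\label{ss:route}

We shall follow a small box along a chain and record the logarithms of its three sides. A passage
near $P$ adds to this vector a multiple of a permutation of $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, and
the types of the orbits decide which permutation occurs.

Accordingly, a {\em route} is a broken line $\sigma^1,\sigma^2,\dots$ in the open negative octant of
$\R^3$ such that
$$\sigma^{i+1}-\sigma^i=\tau_i\,(\alpha_{\pi_i(1)},\alpha_{\pi_i(2)},\alpha_{\pi_i(3)}),$$
where $\tau_i>0$ and the $\pi_i$ are permutations.

The sum of the six permutations of $\alpha$ is a positive multiple of $(-1,-1,-1)$. The sum of two of
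them is
\begin{equation}\label{climb}
\beta=(\alpha_1+\alpha_2,\;\alpha_1+\alpha_2,\;2\alpha_3).
\end{equation}
By H1, the vector $(0,0,-1)$ is a positive combination of $\beta$ and $(-1,-1,-1)$. By symmetry, every
vector with non-positive entries is a non-negative combination of permutations of $\alpha$. Therefore
{\em any segment in the negative octant along which no coordinate increases, or which has the
direction $\beta$, can be approximated by a route with the same ends.} The number of vertices can be
taken the same for all nearby $\alpha$. So we can count the orbits needed below in advance, apply
Lemma~\ref{lm:types} once, and keep $A$ fixed afterwards.

Given a route and a permutation $\pi_0$, take distinct orbits $\Gamma_i$ of the types
$\pi_i\pi_{i-1}^{-1}$. For a large parameter $L$ put
$$k_i=2\lfloor L\tau_i/2\rfloor,\qquad\Lambda_1e_l=e^{L\sigma^1_l}e_{\pi_0(l)},\qquad
\Lambda_{i+1}=A^{k_i}m_i\Lambda_i.$$
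Then $\Lambda_ie_l=\pm e^{L\sigma^i_l+O(1)}e_{\pi_{i-1}(l)}$. After the rescaling $\eta_i=\Lambda_iX$,
the $i$-th step of (\ref{chain}) becomes $\Lambda_i^{-1}g_i'\Lambda_i$. To {\em insert} a shear $s$ at
the vertex $\sigma=\sigma^i$ means to take $g_i'=g_i\circ\Lambda_is\Lambda_i^{-1}$. The step is then
$$\hat g_i\circ s,\qquad\mbox{where }\ \hat g_i=\Lambda_i^{-1}g_i\Lambda_i.$$
Where nothing is inserted, we take $g_i'=g_i$.

Let $\sigma_{\max}$ and $\sigma_{\min}$ be the largest and the smallest entry of $\sigma$. The
following statements hold as $L\to\infty$, with $C^\infty$ convergence on compact sets in (a) and (b).

(a) If $\Gamma_i$ is flat, or if $2\sigma_{\max}<\sigma_{\min}$, then $\hat g_i\to{\rm id}$. In the
first case the components of $\hat g_i$ are $X_l(1+\rho_l(\Lambda_iX))$, with fixed smooth functions
$\rho_l$ vanishing at $0$. In the second case its derivatives of order $d\ge2$ are
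$O(e^{L(d\sigma_{\max}-\sigma_{\min})})$.

(b) Let $\sigma=-t(1,3/2,2)$, and let all quadratic Taylor coefficients of $g_i$ be non-zero. Then,
along a subsequence, $\hat g_i$ tends to the shear
$$q_c:\ X\mapsto(X_1,\,X_2,\,X_3+cX_1^2)$$
with some $c\ne0$. Indeed, this monomial is rescaled by the factor
$e^{L(2\sigma_1-\sigma_3)+O(1)}=e^{O(1)}$, while all other nonlinear terms tend to zero.

(c) If $\sigma_l<\sigma_{l'}$, inserting a linear shear $X_l\mapsto X_l+cX_{l'}$ with bounded $c$ is a
perturbation that tends to zero. Its size is $O(e^{L(\sigma_l-\sigma_{l'})})$.

(d) If $\sigma_l<r\sigma'$, where $\sigma'=\min_{l'\ne l}\sigma_{l'}$, the same is true for any shear
that adds to $X_l$ a function bounded in $C^r$. The $C^r$-size of the perturbation is
$O(e^{L(\sigma_l-r\sigma')})$.

\subsection{Flat orbits.}

The condition in (d) is incompatible with $2\sigma_{\max}<\sigma_{\min}$. So flat orbits are needed in
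order to insert arbitrary shears.

\begin{lm}\label{lm:flat}
An arbitrarily small perturbation gives $P$ any prescribed number of flat orbits of each type.
\end{lm}

{\em Proof.} Let ${\cal G}$ be the Lie group of $r$-jets of diffeomorphisms of $(\R^3,0)$, and let
${\cal H}$ be the subgroup of jets that preserve each coordinate plane. Consider the one-parameter
subgroups formed by the linear shears and by the maps $q_c$. Let $\mathfrak a$ be the Lie algebra they
generate.

The algebra $\mathfrak a$ contains every monomial field $X_{l'}^aX_{l''}^b\,\partial_l$ with distinct
$l,l',l''$ and $1\le a+b\le r$. (The idea is that of Derksen's theorem on tame automorphisms, see
\cite{vdE}.) Indeed, $\mathfrak a$ is invariant under $SL(3,\R)$. If it contains $X_1^d\partial_3$, it
therefore contains all $(X_1+cX_2)^d\partial_3$, and hence all the required fields of degree $d$.
The identity
$$[X_1^2\partial_2,\,X_1^{d-1}X_2\partial_3]=X_1^{d+1}\partial_3$$
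gives the induction step. All other monomial fields are tangent to ${\cal H}$. Thus $\mathfrak a$ is
transverse to ${\cal H}$.

Consider finite products $\Psi(t)=\psi_1(t_1)\circ\dots\circ\psi_N(t_N)$ of our one-parameter
subgroups, together with a point $t^0$ at which $\Psi(t^0)={\rm id}$. Choose one for which the image
$E$ of $D\Psi(t^0)$ has the largest dimension. Multiplying two such products adds their images.
Hence $E$ contains the generators and is invariant under conjugation by the subgroups, so
$E\supset\mathfrak a$. It follows that $\Psi$ is transverse to ${\cal H}$ at $t^0$. Writing $q_c$ as
$q_{c+C}\circ q_{-C}$, we may assume that the coefficients of all quadratic factors are non-zero near
$t^0$.

We now approximate $\Psi$ by an open chain. For any non-zero $c$ and $c'$ we have
$q_c=\Theta\circ q_{c'}\circ\Theta^{-1}$, where $\Theta=\diag(1,c'/c,c/c')$. This diagonal matrix is a
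product of four linear shears that depend smoothly on $c/c'$. So we need a finite sequence of steps,
known in advance, each of which is either a prescribed linear shear or a map $q_{c'}$ with an
uncontrolled $c'\ne0$.

The route lies in the open convex cone $\Omega=\{2\sigma_{\max}<\sigma_{\min}\}$, except at the
vertices used for (b). Between the steps it returns to the diagonal. Suppose it is at $-t(1,1,1)$.
For a linear shear we go to a suitable permutation of $-t(1,5/4,3/2)$, apply (c) there, and go on to
$-2t(1,1,1)$. For a quadratic step put $\sigma=-2t(1,3/2,2)$ and use the two edges
$$\sigma-\delta\alpha\ \longrightarrow\ \sigma\ \longrightarrow\
\sigma+\delta(\alpha_3,\alpha_2,\alpha_1).$$
For small $\delta$ their outer ends lie in $\Omega$, because $2\alpha_1-\alpha_3>0>2\alpha_3-\alpha_1$.
We reach the first end from $-t(1,1,1)$ and go from the second to $-5t(1,1,1)$. All the connecting
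segments lie in $\Omega$, and no coordinate increases along them, so they can be replaced by routes in
$\Omega$.

Take $\pi_0={\rm id}$ and make all quadratic coefficients of the $g_i$ non-zero. Pass to a subsequence
of $L$ that fixes the limits in (b), and then choose the matrices $\Theta$. By (a)--(c), the
composition $\Psi_L(t)$ of the rescaled steps fixes $0$, and its $r$-jet tends to $\Psi(t)$ in $C^1$
with respect to $t$. By transversality, for large $L$ this jet belongs to ${\cal H}$ for some $t$ near
$t^0$. The resulting homoclinic orbit has the global map
$$n_n^-\circ\bigl(m_n\Lambda_n\circ\Psi_L(t)\circ\Lambda_1^{-1}\bigr)\circ n_1^+.$$
Up to order $r$, the map in brackets is a monomial matrix composed with a map that preserves the
coordinate planes. We replace it by its Taylor polynomial, using (P1), and obtain a flat orbit. The
route does not restrict the type of the last orbit $\Gamma_n$, so the flat orbit can have any type.
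Disjoint sets of orbits give any number of flat ones. \proofend

\subsection{Closing the chain.}

We now use only flat orbits. The functions in the shears can be cut off outside a large ball, so we
assume that they have compact support. We shall insert three auxiliary shears, then the factors of
$\Phi$, and finally a diagonal matrix $\Theta$ with determinant $1$, written as a product of eight
linear shears. The auxiliary shears and $\Theta$ are specified below; the route does not depend on
their coefficients.

{\em The route.} Start at $\sigma^1=(-1,-1,-1)$. For each shear, decrease the appropriate entry until
(d) applies, and then decrease the other two to return to the diagonal. After the last shear, move in
the direction (\ref{climb}) until the first two entries equal $-1$ again. The route ends at
$\sigma^{n+1}=(-1,-1,-1-c)$ with some $c>0$.

Take $\pi_0=\pi_n$ and form the closed chain. Then
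$$D_L=\Lambda_1^{-1}\Lambda_{n+1}=\diag(d_1,d_2,d_3),\qquad
|d_1|,|d_2|=e^{O(1)},\quad|d_3|=e^{-cL+O(1)}.$$
These numbers do not depend on the inserted shears. Put $\Theta=\diag(1/d_1,1/d_2,d_1d_2)$ and
$b=d_1d_2d_3$, and pass to a subsequence along which $\Theta$ converges. The return map is
$D_L\circ\Psi_L$, where $\Psi_L$ is the composition of the rescaled steps. Thus it equals
$$\diag(1,1,b)\circ\Phi_L,\qquad\Phi_L=\Theta^{-1}\circ\Psi_L.$$
By (a), $\Phi_L\to\Phi$, provided that the auxiliary shears tend to the identity.

{\em The sign of $b$.} The $k_i$ are even, so $b$ has the sign of $\prod\det m_i$. Take two disjoint
sets of flat orbits for the same route. If one of them gives $b>0$, we use it. Otherwise we join the
second set into one flat orbit. Its type is $\pi_n\pi_0^{-1}={\rm id}$ and its determinant is
negative. Joining it to one orbit of the first set changes the sign of $b$ and keeps the types.

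{\em Equality on the plane.} Let $v_1=e_3$, $v_2=e_3+e_1$ and $v_3=e_3+e_2$. The $i$-th auxiliary
shear is $X_3\mapsto X_3+p_i(X_1,X_2)$, conjugated by the linear shear that fixes the plane $X_3=0$
pointwise and takes $e_3$ to $v_i$. These linear shears are inserted as well.

Let $X$ lie in a disc of this plane slightly larger than ${\cal B}\cap\{X_3=0\}$. Replace the
functions $p_i$ by constants $t_i$ and consider the equation $\Phi_L(X)=\Phi(X)$. As $L\to\infty$, it
tends to
$$\Phi(X+t_1v_1+t_2v_2+t_3v_3)=\Phi(X).$$
By the implicit function theorem it has a solution $t_i(X)$ that tends to zero in $C^\infty$. Let
$\psi_i(X)$ be the first two coordinates of the image of $X$ at the moment when $t_i(X)$ is added.
Then $\psi_i$ tends to the identity. We put $p_i=t_i\circ\psi_i^{-1}$, cut off near the boundary of
the disc. These functions tend to zero in $C^\infty$, and $\Phi_L=\Phi$ on ${\cal B}\cap\{X_3=0\}$.

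By (d), all the perturbations in the closed chain tend to zero in $C^r$. The images of ${\cal B}$ are
bounded in the rescaled coordinates, and $\Lambda_i\to0$, so (\ref{chain}) applies to them. They follow
each of the distinct orbits $\Gamma_i$ once. Hence they stay in $U$ and do not come back near $M_1^-$
before the end of the chain. This gives the disjointness and completes the proof. \proofend

\section{Proof of item 2 of the Main Theorem.}\label{sec:nec}

Every orbit of the loop spends all but a bounded number of iterations near $O$. So a strict inequality
for the multipliers gives the corresponding uniform estimate for $Df_0^m$ on the loop, when $m$ is
large. We fix such an $m$. We then take for $U$ a finite union of small disjoint closed balls, centred
at points of the loop, whose interiors cover it. The balls are Euclidean in almost isometric charts.
The estimates remain true on $U$ for all $f$ that are $C^1$-close to $f_0$.

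An attractor ${\cal A}$ in the interior of $U$ has an absorbing domain $D\subset U$. {\em Every forward
image of a connected subset of $D$ lies in a single ball.}

\subsection{Condition A fails.}

The map $f^m$ expands volume on $U$, which contradicts $f^m(D)\subset D$. So $U$ contains no
attractor.

\subsection{Condition B fails.}

We may assume that $f^m$ multiplies all areas in $U$ by less than $1/2$. This excludes attractors with
$\dim E^{uc}\ge2$. Suppose that $\dim E^{uc}=1$, so that ${\cal A}$ is hyperbolic. Its basin is
foliated by stable manifolds, which are planes. An unstable leaf crosses some box of this foliation
twice in the same direction, and closing it up gives a closed transversal $c\subset D$. The curves
$c_n=f^{mn}(c)$ are closed transversals too.

Haefliger's theorem, which holds for $C^0$ foliations of codimension one \cite{HH}, says that a
contractible closed transversal forces some leaf to have non-trivial holonomy. So no $c_n$ is
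contractible in the basin.

On the other hand, $c_n$ bounds a Lipschitz disc of area $O(2^{-n})$ in its ball. To obtain it, apply
$f^m$ to the previous disc and then the nearest-point projection onto the ball, which does not increase
area. Fix a small $h>0$. Once the area is less than $h^2/3$, averaging over translations gives a cubic
grid of mesh $h$ whose edges miss the disc. The complement of these edges retracts onto the graph formed
by the edges of the dual grid, and the retraction moves points by at most $2h$. So $c_n$ is $2h$-close
to a loop that is contractible in a graph. Such a loop is contractible in the union of the edges it
meets. If $h$ is small, the $5h$-neighbourhoods of all $c_n$ lie in the basin. Then $c_n$ is
contractible in the basin, a contradiction.

\subsection{Conditions A and B hold and C fails.}

The tangency is simple, so the fields of Definition~\ref{df:simple} form a dominated splitting
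$E_1\oplus E_2$ over the loop, in which $E_2$ dominates. Here $\dim E_2=2$ if $\dim W^u(O)=1$, and
$E_2$ is the strong unstable line if $\dim W^u(O)=2$. The splitting continues to all invariant sets of
$f$ in $U$. We claim that {\em volumes in $E_2$ cannot be exponentially expanded on an attractor in
$U$.}

Choose $m$ so that $Df_0^m$ takes the cone $|v_1|\le|v_2|$, $v_i\in E_i$, into the cone
$|v_1|\le|v_2|/4$. In each ball use the constant cone taken from its centre. Let two points of a ball
have their difference in its cone, and let their images under $f^m$ lie in one ball. The derivative
$Df^m$ is almost constant on the first ball. By the mean value formula, the difference of the images
lies in the cone of the second ball.

Now take a small flat disc $\Sigma\subset D$ tangent to $E_2$ at a point of ${\cal A}$. By induction,
all chords of $f^{mn}(\Sigma)$ lie in the cone of the ball that contains it. So $f^{mn}(\Sigma)$ is a
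$1$-Lipschitz graph over a bounded set, and its volume is bounded independently of $n$. But these discs
converge uniformly to ${\cal A}$, and their tangent spaces converge to $E_2$. If volumes in $E_2$ were
exponentially expanded on ${\cal A}$, the volumes of the discs would tend to infinity. This proves the
claim.

If $|\nu_1\nu_2|>1$, volumes in $E_2$ are expanded on every invariant set in $U$, so $U$ contains no
attractor. If $|\nu_1\nu_2|=1$, then $\dim E_2=2$. A dominated splitting with given dimensions is
unique, so a discrete Lorenz attractor in $U$ would have $E^{uc}=E_2$. The claim excludes this, and the
Main Theorem is proved. \proofend

\end{document}
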